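\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sgn}{Sgn}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}

\title[The 1-Laplacian and Cheeger's constant]{Flows, the 1-Laplacian and Cheeger's constant on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chang's theorem that Cheeger's constant of a connected graph is the first non-zero eigenvalue of the $1$-Laplacian, and also its second minimax value. The proof rests on one flow, chosen by least squares. Summation by parts against this flow gives the lower bound, and the case of equality is the eigenvalue equation. No co-area formula, subdifferential calculus or deformation theorem is used.
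\end{abstract}

\maketitle

\section{Introduction}

The second eigenvalue of the Laplace operator on a graph determines Cheeger's constant only up to a pair of inequalities, see Chung \cite{Chu}. When the Dirichlet energy is replaced by the total variation, one obtains the $1$-Laplacian $\Delta_1$, and the two quantities coincide. This was shown by Hein and B\"uhler \cite{HB} when the volume of a set is its cardinality, and by Chang \cite{C} when it is the sum of the degrees.

Throughout, $G=(V,E)$ is a connected undirected graph on $V=\{1,\dots,n\}$, $n\ge2$. We write $i\sim j$ for adjacent vertices and $d_i$ for the degree of $i$. For $A\subset V$, let $\bar A=V\setminus A$, let $\mathbf 1_A$ be the indicator vector of $A$, let $\partial A$ be the set of edges between $A$ and $\bar A$, and put $\Vol(A)=\sum_{i\in A}d_i$, $d=\Vol(V)$. Cheeger's constant is
\begin{equation}\label{h}
h=h(G)=\min_{\emptyset\ne A\subsetneq V}\frac{|\partial A|}{\min\{\Vol(A),\Vol(\bar A)\}}>0 .
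\end{equation}

The energy, in which each edge is counted once, and the constraint set are
$$
I(x)=\sum_{\{i,j\}\in E}|x_i-x_j|,\qquad
X=\Big\{x\in\mathbb R^n \;\Big|\; \sum_{i}d_i|x_i|=1\Big\}.
$$
Let $\Sgn(t)=\{t/|t|\}$ for $t\ne0$, and $\Sgn(0)=[-1,1]$. A pair $(\mu,x)\in\mathbb R\times X$ is an eigenpair of $\Delta_1$ if there are numbers $z_{ij}=-z_{ji}$ $(i\sim j)$ and $s_i$ $(i\in V)$ with
\begin{equation}\label{eig}
z_{ij}\in\Sgn(x_i-x_j),\qquad s_i\in\Sgn(x_i),\qquad \sum_{j\sim i}z_{ij}=\mu d_is_i .
\end{equation}

The main result of \cite{C}, Theorem 5.15 together with Theorem 5.12 there, is
\begin{equation}\label{main}
\mu_2=\min_{x\in\pi}I(x)=c_2=h(G).
\end{equation}
Here $\mu_2$ is the second eigenvalue of $\Delta_1$, $\pi\subset X$ is the set of vectors with weighted median zero (Definition \ref{defpi}), and $c_2$ is the second minimax value of $I$ on $X$ (Subsection 3.2). Our purpose is to prove all of \eqref{main} directly from the definitions.

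\medskip
The earlier proofs known to us have two separate ingredients.

1. A formula for $h$ as the infimum of a quotient over functions on $V$, proved by decomposing a function into its level sets about a median. This is the co-area argument of Chung \cite[Theorem 2.9]{Chu}, see also Szlam and Bresson \cite{SB}. In the generalizations of Li and Milenkovic \cite{LM} and of Jost and Zhang \cite{JZ} it takes the form of the Lov\'asz extension.

2. An existence argument for the coefficients $z_{ij}$. Chang develops a Liusternik--Schnirelmann theory on $X$ for this. Hein and B\"uhler \cite[Proposition 4.1]{HB}, whose proof is the shortest we know, show that their inverse power method stops at an optimal cut. Their argument can be phrased without the algorithm, but it still needs the first ingredient, and it needs subdifferential calculus to produce the $z_{ij}$.

\medskip
We replace both ingredients by Lemma \ref{key}, whose proof is one paragraph and uses only that a continuous function on a cube has a minimum. The lemma constructs the $z_{ij}$ first. The inequality $I\ge h$ on $\pi$ then takes one line, and equality in that line is the system \eqref{eig}.

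The tools have a history. Lemma \ref{key} is a special case of Gale's feasibility theorem \cite{Ga}; we prove it rather than quote it. Minimizing a Euclidean norm and reading off a cut from the signs of the result is the idea of Fujishige's minimum norm base \cite{F}, and the same least squares problem appears in total variation denoising \cite{Cha}. Flows were used for Cheeger-type inequalities by Alon \cite{A}, and for Cheeger's constant of a domain by Strang \cite{St} and Grieser \cite{Gr}. Recently Zhang \cite[Theorem 67]{Z} gave a closely related description of $h$ by zonotopes. It is deduced there from $\mu_2=h$, whereas we argue in the opposite direction. Lemma \ref{basic}, and the use of a sign vector with zero sum, come from \cite{HB,C}. What we contribute is the short route through these ideas to \eqref{main}.

\medskip
Section 2 treats flows, Section 3 proves \eqref{main}, and Section 4 gives two examples.

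\section{Flows on graphs}

\subsection{The definitions}

\begin{definition}
A \emph{flow} is a family $z=(z_{ij})_{i\sim j}$ with $z_{ji}=-z_{ij}$ and $|z_{ij}|\le1$. Its divergence is $(\dv z)_i=\sum_{j\sim i}z_{ij}$.
\end{definition}

Grouping the two terms which belong to each edge, we get, for every flow $z$ and every $x\in\mathbb R^n$,
\begin{equation}\label{parts}
\sum_i x_i(\dv z)_i=\sum_{\{i,j\}\in E}z_{ij}(x_i-x_j)\le I(x).
\end{equation}
Equality holds if and only if $z_{ij}\in\Sgn(x_i-x_j)$ on every edge. Taking $x=\mathbf 1_V$ in the identity shows that $\sum_i(\dv z)_i=0$.

\begin{definition}\label{defpi}
Let $\pi$ be the set of $x\in X$ for which one can choose $s_i\in\Sgn(x_i)$ with $\sum_id_is_i=0$.
\end{definition}

Denote by $\delta^+(x)$, $\delta^-(x)$, $\delta^0(x)$ the volumes of the sets on which $x$ is positive, negative, zero. The possible sums $\sum_i d_is_i$ fill the interval with center $\delta^+-\delta^-$ and radius $\delta^0$. So $\pi$ is given by $|\delta^+-\delta^-|\le\delta^0$, as in \cite{C}. Since $\delta^++\delta^-+\delta^0=d$, this reads
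\begin{equation}\label{pi}
\pi=\{x\in X\mid \delta^+(x)\le d/2,\ \ \delta^-(x)\le d/2\}.
\end{equation}

\subsection{Basic facts}

\begin{lemma}\label{basic}
If $(\mu,x)$ is an eigenpair, then $\mu=I(x)$. If moreover $\mu\neq0$, then $x\in\pi$.
\end{lemma}

\begin{proof}
Take $z$ and $s$ from \eqref{eig}. Equality holds in \eqref{parts}, so $I(x)=\mu\sum_id_is_ix_i=\mu$. Also $\mu\sum_id_is_i=\sum_i(\dv z)_i=0$.
\end{proof}

\begin{lemma}\label{key}
If $|s_i|\le1$ for all $i$ and $\sum_id_is_i=0$, then there is a flow $z$ with $(\dv z)_i=h\,d_is_i$ for all $i$.
\end{lemma}

\begin{proof}
The flows form a cube $[-1,1]^{|E|}$. Choose one which minimizes
$$
\sum_i r_i^2,\qquad\text{where}\quad r_i=h\,d_is_i-(\dv z)_i ,
$$
and let $A=\{i\mid r_i>0\}$. Every edge with $i\in A$, $j\in\bar A$ has $z_{ij}=1$. Otherwise we could raise $z_{ij}=-z_{ji}$ by a small $\varepsilon>0$; this replaces $r_i,r_j$ by $r_i-\varepsilon,\ r_j+\varepsilon$, and lowers the sum of squares because $r_i>r_j$. Hence the identity in \eqref{parts} with $x=\mathbf 1_A$ gives $\sum_{i\in A}(\dv z)_i=|\partial A|$. On the other hand, $\sum_{i\in A}d_is_i=-\sum_{i\in\bar A}d_is_i$ is at most $\Vol(A)$ and at most $\Vol(\bar A)$. Therefore
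$$
\sum_{i\in A}r_i\le h\min\{\Vol(A),\Vol(\bar A)\}-|\partial A|\le0,
$$
where the last step is \eqref{h}, or is trivial if $A=\emptyset$ or $A=V$. So $A$ is empty, that is, all $r_i\le0$. Since $\sum_ir_i=0$, all $r_i$ vanish.
\end{proof}

\section{The second eigenvalue}

Fix a set $S$ which attains the minimum in \eqref{h}. Passing to its complement if necessary, we have
\begin{equation}\label{S}
\Vol(S)\le\Vol(\bar S),\qquad |\partial S|=h\Vol(S).
\end{equation}

\subsection{Cheeger's constant}

The constant vectors $\pm\mathbf 1_V/d$ solve \eqref{eig} with $\mu=0$ and $z=0$. By Lemma \ref{basic}, all eigenvalues are non-negative, and an eigenvector for $0$ has $I(x)=0$, so it is constant because $G$ is connected. Thus the first eigenvalue $0$ is simple, and $\mu_2$ means the least non-zero eigenvalue. Its existence is part of the next statement.

\begin{theorem}\label{thm1}
For a connected graph $G$,
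$$
\mu_2=\min_{x\in\pi}I(x)=h(G).
$$
The eigenvectors for $\mu_2$ are exactly the minimizers of $I$ on $\pi$, and $\mathbf 1_S/\Vol(S)$ is one of them.
\end{theorem}

\begin{proof}
$1^\circ$ Let $x\in\pi$. Take $s$ from Definition \ref{defpi}, and then $z$ from Lemma \ref{key}. By \eqref{parts},
\begin{equation}\label{line}
h=h\sum_id_is_ix_i=\sum_ix_i(\dv z)_i\le I(x).
\end{equation}
If $I(x)=h$, then equality holds in \eqref{parts}, so $z_{ij}\in\Sgn(x_i-x_j)$ on every edge. Thus $z$ and $s$ solve \eqref{eig}, and $(h,x)$ is an eigenpair.

$2^\circ$ By \eqref{pi} and \eqref{S}, the vector $\phi=\mathbf 1_S/\Vol(S)$ lies in $\pi$, and $I(\phi)=h$. By $1^\circ$, the minimum of $I$ on $\pi$ is $h$, and every minimizer, in particular $\phi$, is an eigenvector for $h$.

$3^\circ$ If $(\mu,x)$ is an eigenpair with $\mu\ne0$, then $x\in\pi$ and $\mu=I(x)$ by Lemma \ref{basic}. So $\mu\ge h$ by \eqref{line}, and $\mu=h$ only if $x$ is a minimizer.
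\end{proof}

\subsection{The minimax characterization}

The genus $\gamma(T)$ of a non-empty compact set $T=-T\subset X$ is the least $k$ such that $T$ has an odd continuous map to the unit sphere of $\mathbb R^k$. We only need that $\gamma(T)\ge2$ means there is no odd continuous map $T\to\{-1,1\}$. The second minimax value is
$$
c_2=\inf_{\gamma(T)\ge2}\ \max_{x\in T}I(x).
$$
The two steps below are the usual ones for a second minimax value, cf.\ \cite{LM,TH}. We do not need to know beforehand that $c_2$ is a critical value.

\begin{theorem}\label{thm2}
For a connected graph $G$, $c_2=h(G)$.
\end{theorem}

\begin{proof}
$1^\circ$ The set $U=\{x\in X\mid\delta^+(x)>d/2\}$ is open in $X$, since positive coordinates stay positive under small perturbations. By \eqref{pi}, $X\setminus\pi$ is the disjoint union of $U$ and $-U$. The map equal to $1$ on $U$ and $-1$ on $-U$ is therefore odd and continuous. Hence every $T$ with $\gamma(T)\ge2$ meets $\pi$, and \eqref{line} gives $c_2\ge h$.

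$2^\circ$ The set
$$
T=\{a\mathbf 1_S+b\mathbf 1_{\bar S}\mid |a|\Vol(S)+|b|\Vol(\bar S)=1\}\subset X
$$
is the boundary of a rhombus centered at the origin. It is connected, and an odd map $T\to\{-1,1\}$ takes both values, so $\gamma(T)\ge2$. On $T$ we have, by \eqref{S},
$$
I(a\mathbf 1_S+b\mathbf 1_{\bar S})=|a-b|\,h\Vol(S)\le h\big(|a|\Vol(S)+|b|\Vol(\bar S)\big)=h .
$$
Hence $c_2\le h$.
\end{proof}

Theorems \ref{thm1} and \ref{thm2} together are \eqref{main}.

\medskip
\noindent\textbf{Remark.} We used only that the numbers $d_i$ are positive, not that they are the degrees. Edge weights $w_{ij}=w_{ji}>0$ are also allowed: insert them in $I$, $|\partial A|$, $\dv z$ and the sum in \eqref{eig}, and raise $z_{ij}$ by $\varepsilon/w_{ij}$ in the proof of Lemma \ref{key}. The choice $d_i=1$ then gives the theorem of Hein and B\"uhler.

\section{Flows for some special graphs}

\subsection{$P_5$}
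The path on five vertices has degrees $1,2,2,2,1$, and $h=\frac13$ is attained at $S=\{1,2\}$. For $\phi=\frac13(1,1,0,0,0)$ take $s=(1,1,-\frac35,-\frac35,-\frac35)$. The flow of Lemma \ref{key} is
$$
z_{12}=\tfrac13,\qquad z_{23}=1,\qquad z_{34}=\tfrac35,\qquad z_{45}=\tfrac15 .
$$
It takes the value $1$ on the edge leaving $S$, as the equality in \eqref{line} requires.

\subsection{$K_n$, $n$ even}
Here $d_i=n-1$ and $h=\frac{n}{2(n-1)}$. For any $s$ as in Lemma \ref{key}, the flow $z_{ij}=\frac12(s_i-s_j)$ has divergence $\frac n2s_i=h\,d_is_i$. With $|S|=n/2$ and $s=\mathbf 1_S-\mathbf 1_{\bar S}$, it solves \eqref{eig} for $x=\mathbf 1_S/\Vol(S)$ and $\mu=h$.

\end{document}
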